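\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title[The zero surface tension limit past singularities]{The zero surface tension limit for the two-phase Stefan problem past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weak solutions of the two-phase Stefan problem with Gibbs--Thomson law produced by Luckhaus's variational scheme converge to the weak solution of the classical Stefan problem as the surface tension $\sigma$ tends to zero. The convergence is strong and global in time, and no mushy region appears in the limit. The result holds in every dimension, in every bounded Lipschitz container, and for every norm as surface energy density, provided the initial state is neither supercooled nor superheated. On the torus we find a new Lyapunov functional. It bounds the area of the interface by the initial area plus the total variation of the initial temperature, uniformly in $\sigma$ and in time, and it gives the optimal convergence rate $\sigma^{1/2}$.
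\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem formulation}
We study the limit of zero surface tension for the two-phase Stefan problem on arbitrary time intervals. The container $\Omega$ is either the torus $\T^d=(\R/\mathbb Z)^d$ or a bounded connected Lipschitz domain in $\R^d$, with $d\ge2$. The liquid occupies a set $E(t)\subset\Omega$, the solid occupies its complement, and $\Gamma(t)$ is the interface. The temperature $u$ solves
\begin{subequations}\label{stefan}
\begin{alignat}{2}
u_t-\Delta u&=0&&\quad\text{in }\Omega\setminus\Gamma(t),\label{heat}\\
V&=\partial_\nu u^{\rm sol}-\partial_\nu u^{\rm liq}&&\quad\text{on }\Gamma(t),\label{flux}\\
u&=\sigma\kappa&&\quad\text{on }\Gamma(t),\label{GT}\\
u(0)=u_0,&\quad E(0)=E_0,
\end{alignat}
\end{subequations}
with no heat flux through $\partial\Omega$. Here $\nu$ is the unit normal pointing out of the liquid, $V$ is the normal velocity, $\kappa=\dv\nu$ is the mean curvature, and $\sigma\ge0$ is the surface tension. Let $\chi$ be the characteristic function of the liquid and let $e=u+\chi$ be the enthalpy. Then \eqref{heat} and \eqref{flux} combine into
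\begin{equation}\label{balance}
e_t=\Delta u,\qquad e(0)=e_0:=u_0+\chi_0,\qquad \chi_0:=\chi_{E_0}.
\end{equation}

For $\sigma=0$ there is a unique global weak solution, obtained by monotonicity methods. For $\sigma>0$ there is no comparison principle, and global weak solutions were constructed variationally by \textsc{Luckhaus}~\cite{Lu}. \textsc{Had\v zi\'c} and \textsc{Shkoller}~\cite{HS} justified the limit $\sigma\to0$ for smooth one-phase solutions on a short time interval, and raised the question of whether the two weak theories are compatible. The obstruction they identify is that the energy controls only $\sigma$ times the area of $\Gamma(t)$, so the phases might degenerate into a fine mixture, or \emph{mushy region}. We show that Luckhaus's solutions do converge to the classical weak solution, and that on the torus the area stays bounded.

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$, and $s_\pm=\max(\pm s,0)$. The space $H^{-1}$ is the dual of $H^1=H^1(\Omega)$. The operator $\Delta\colon H^1\to H^{-1}$ is defined by $\langle\Delta u,\psi\rangle=-(\nabla u,\nabla\psi)$, so it includes the no-flux condition. We set
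\[
\|f\|_{-1}=\sup\{\langle f,\psi\rangle:\ \psi\in H^1,\ \|\nabla\psi\|\le1\}.
\]
This is finite exactly when $f$ has mean zero, and $\|\Delta u\|_{-1}=\|\nabla u\|$.

We fix a norm $\phi$ on $\R^d$ and put
\[
\TV(f)=\int_\Omega\phi(Df),\qquad P(F)=\TV(\chi_F),\qquad \E_\sigma(u,\chi)=\tfrac12\|u\|^2+\sigma\TV(\chi),
\]
with $\TV=+\infty$ outside $BV(\Omega)$. The Euclidean norm corresponds to \eqref{GT}. Other norms, including crystalline ones, correspond to anisotropic Gibbs--Thomson laws. We use the following standard facts (see \cite{Ma}): lower semicontinuity of $\TV$, the coarea formula, the inequality $P(A\cap F)+P(A\cup F)\le P(A)+P(F)$, and the fact that intersecting a bounded subset of $\R^d$ with a ball does not increase its perimeter.

\subsection{Weak solutions}
\subsubsection{The classical Stefan problem}
Let $\beta(s)=(s-1)_+-s_-$. For $e_0\in L^2$ there is a unique $\bar e\in L^\infty(0,\infty;L^2)\cap C([0,\infty);H^{-1})$ such that
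\[
\bar u:=\beta(\bar e)\in L^2_\loc([0,\infty);H^1),\qquad \bar e_t=\Delta\bar u,\qquad \bar e(0)=e_0 .
\]
We call it the \emph{enthalpy solution}. The map $e_0\mapsto\bar e(t)$ is a contraction in $L^1$, and $\bar e(t)$ is the $L^1$ limit of the implicit Euler scheme; see \cite{Vi,CL}. The liquid fraction $\bar\chi=\bar e-\bar u$ takes values in $[0,1]$ and satisfies $\bar u\bar\chi=\bar u_+$.

\subsubsection{The problem with surface tension}
Let $\sigma>0$, $u_0\in L^2$ and $P(E_0)<\infty$. We use Luckhaus's time discretization in its minimizing movement form \cite{Lu,RS}. Given a step $h>0$, choose successively
\begin{equation}\label{scheme}
(u_n,E_n)\in\operatorname*{argmin}_{(v,F)}\Big\{\E_\sigma(v,\chi_F)+\frac1{2h}\|v+\chi_F-e_{n-1}\|_{-1}^2\Big\},\qquad e_n=u_n+\chi_{E_n}.
\end{equation}
Set $(u^h,\chi^h)(t)=(u_n,\chi_{E_n})$ for $(n-1)h<t\le nh$.

\begin{definition}
A \emph{Luckhaus solution} with data $(u_0,E_0)$ is a weak limit $(u,\chi)$ in $L^2_\loc([0,\infty);L^2)$ of $(u^{h_j},\chi^{h_j})$ along a sequence $h_j\to0$.
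\end{definition}

Such limits exist because $\E_\sigma$ decreases along the scheme. In the settings of \cite{Lu,RS}, $\chi$ is known to be a characteristic function satisfying \eqref{GT} in the $BV$ sense; see \cite{GS,Kr} for smooth anisotropies. We do not need this information, and our results hold for every weak limit.

\subsubsection{The sign condition and well-prepared data}
We say that $(u_0,E_0)$ satisfies the \emph{sign condition} if
\begin{equation}\label{sign}
u_0\ge0\ \text{ a.e. in }E_0,\qquad u_0\le0\ \text{ a.e. in }\Omega\setminus E_0 .
\end{equation}
Thus the liquid is not supercooled and the solid is not superheated. Equivalently, $u_0=\beta(e_0)$. This takes the place of the Taylor sign condition of \cite{HS}, but no strict inequality is required.

\begin{definition}
Let $u_0\in L^2$ and a measurable set $E_0$ satisfy \eqref{sign}. A family $(u_0^\sigma,E_0^\sigma)$ is \emph{well-prepared} if
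\[
\|u_0^\sigma-u_0\|+|E_0^\sigma\triangle E_0|+\sigma P(E_0^\sigma)\to0\qquad\text{as }\sigma\to0 .
\]
\end{definition}

If $P(E_0)<\infty$, the constant family is well-prepared.

\subsection{The vanishing surface tension limit}

\begin{theorem}[Global limit of zero surface tension]\label{th:limit}
Let $(u^\sigma,\chi^\sigma)$ be any Luckhaus solutions with well-prepared data, and let $\bar e=\bar u+\bar\chi$ be the enthalpy solution with data $u_0+\chi_{E_0}$. Then for every $T>0$, as $\sigma\to0$,
\[
u^\sigma\to\bar u\ \text{ in }L^2(0,T;H^1),\qquad \chi^\sigma\to\bar\chi\ \text{ in }L^1((0,T)\times\Omega),\qquad \int_0^T\sigma\TV(\chi^\sigma)\,dt\to0 ,
\]
and $u^\sigma+\chi^\sigma\to\bar e$ in $C([0,T];H^{-1})$. For every $t$, the limit $\bar\chi(t)$ is a characteristic function.
\end{theorem}

\begin{remark}
The sign condition cannot be dropped. On $\T^d$ take $E_0=\T^d$ and $u_0\equiv-a$ with $0<a<\frac12$. By \eqref{reduced} below, the solid $S$ at the first step minimizes
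\[
\sigma P(S)-a|S|+\tfrac12\big((1-h\Delta)^{-1}\chi_S,\chi_S\big)\ge(\tfrac12-a)|S|+(\sigma-C\sqrt h)P(S).
\]
So $S=\emptyset$ for small $h$, and $(u^\sigma,\chi^\sigma)\equiv(-a,1)$. The enthalpy solution is $(\bar u,\bar\chi)\equiv(0,1-a)$.
\end{remark}

\subsection{Estimates that are uniform in the surface tension}
For $0\le\chi\le1$ and an auxiliary temperature $p$, define
\begin{equation}\label{G}
\G_\sigma(u,\chi;p)=\tfrac12\|u-p\|^2+\int_\Omega(p_+-p\chi)\,dx+\sigma\TV(p)+\sigma\TV(\chi).
\end{equation}
For $\sigma=0$ the last two terms are omitted. Every term is nonnegative, and the second vanishes when $p\ge0$ in the liquid and $p\le0$ in the solid.

\begin{theorem}[Uniform bound on the interface]\label{th:area}
Let $\Omega=\T^d$ and $\sigma>0$, let $(u,\chi)$ be a Luckhaus solution, and set $\delta=\inf_{q\in L^2}\G_\sigma(u_0,\chi_0;q)$. There is $p\in L^2_\loc([0,\infty);H^1)$ such that
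\begin{equation}\label{lyap}
\G_\sigma\big(u(t),\chi(t);p(t)\big)+\frac12\int_0^t\|\nabla(u-p)\|^2\,ds\le\delta\qquad\text{for a.e. }t>0 .
\end{equation}
In particular, if \eqref{sign} holds and $M:=P(E_0)+\TV(u_0)<\infty$, then $\delta\le\sigma M$ and
\begin{equation}\label{area}
\TV(\chi(t))\le P(E_0)+\TV(u_0)\qquad\text{for every }\sigma>0\text{ and a.e. }t>0.
\end{equation}
\end{theorem}

\begin{remark}
Let $u_0\in BV\cap L^\infty$, and let $S$ be the set on which \eqref{sign} fails. The choice $q=(u_0)_+\chi_0-(u_0)_-(1-\chi_0)$ gives
\[
\TV(\chi(t))\le\frac1{2\sigma}\int_Su_0^2\,dx+\TV(u_0)+(1+2\|u_0\|_{L^\infty})P(E_0).
\]
An area of order $1/\sigma$ can therefore arise only from initial supercooling or superheating.
\end{remark}

\begin{theorem}[Rate of convergence]\label{th:rate}
Let $\Omega=\T^d$, and assume \eqref{sign} and $M<\infty$. Let $(u,\chi)$ be a Luckhaus solution and $\bar e$ the enthalpy solution with the same data. For every $\sigma>0$,
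\begin{alignat}{2}
\|e(t)-\bar e(t)\|_{-1}^2+\int_0^t\|u-\bar u\|^2\,ds&\le12M\sigma t&&\qquad\text{for all }t>0,\label{rate1}\\
\|\chi(t)-\bar\chi(t)\|^2&\le CM\big(\sigma+(\sigma t)^{1/3}\big)&&\qquad\text{for a.e. }t>0,\label{rate2}
\end{alignat}
where $C=C(d,\phi)$. The power of $\sigma$ in \eqref{rate1} is optimal: for Euclidean $\phi$ there are $c>0$, a sequence $\sigma\to0$, and data $(0,E_0^\sigma)$ with $M$ independent of $\sigma$, such that every Luckhaus solution satisfies $\sup_{t\le1}\|e(t)-\bar e(t)\|_{-1}\ge c\sqrt\sigma$.
\end{theorem}

For smooth solutions no minimality is needed. By a smooth solution on $[0,T]$ we mean that $\Gamma(t)$ is a smooth family of closed embedded hypersurfaces, and that $u$ is continuous, is smooth up to the interface from either side, and solves \eqref{stefan}.

\begin{theorem}[Smooth solutions]\label{th:smooth}
Let $\Omega=\T^d$, let $\phi$ be Euclidean, and let $(u,\chi)$ be a smooth solution on $[0,T]$ with $\sigma>0$. Let $\delta$ be the infimum of $\G_\sigma(u_0,\chi_0;q)$ over all $q\in L^2$ such that $(q,E_0)$ satisfies \eqref{sign}. Then \eqref{lyap} holds on $[0,T]$ for some $p\in L^2(0,T;H^1)$, and the left side of \eqref{rate1} is at most $12\delta t$.
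\end{theorem}

\subsection{Prior results and motivation}
For the weak theory of the classical problem we refer to \textsc{Visintin}~\cite{Vi}. With surface tension, weak solutions with sharp interfaces were constructed by \textsc{Luckhaus}~\cite{Lu}, \textsc{Almgren} and \textsc{Wang}~\cite{AW}, and \textsc{R\"oger}~\cite{Ro}. \textsc{Rossi} and \textsc{Savar\'e}~\cite{RS} placed Luckhaus's construction in the theory of gradient flows. Weak solutions are needed even in radial symmetry, where smooth solutions break down and the interface can jump; see \textsc{Meirmanov}~\cite{Me} and \textsc{Nadtochiy} and \textsc{Shkolnikov}~\cite{NS}.

The results on the limit $\sigma\to0$ for \eqref{stefan} that we know of concern regular or linearized solutions. \textsc{Friedman} and \textsc{Reitich}~\cite{FR} linearize about $\sigma=0$. \textsc{Pr\"uss, Saal} and \textsc{Simonett}~\cite{PSS} treat singular limits of the linearized two-phase problem. The nonlinear theorem of \cite{HS} is local in time. There is also a different model, in which the phase is an absolute minimizer of $\sigma P(F)-\int_Fu$ at the given temperature (see \cite{Vi}). It builds in the limiting relation $u\chi=u_+$, and so does not describe the metastable states allowed by \eqref{stefan} and \eqref{scheme}.

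The closest earlier argument is that of \textsc{Bellettini, Bertini, Mariani} and \textsc{Novaga}~\cite{BBMN}. They derive the Stefan problem from the one-dimensional Cahn--Hilliard equation by the lower semicontinuity of slopes, following \textsc{Sandier} and \textsc{Serfaty}~\cite{SS}. Our proof of Theorem~\ref{th:limit} follows the same general scheme. The new ingredient is a slope estimate which is valid in every dimension and, on the torus, holds without any error at each fixed $\sigma$.

We do not treat the schemes of \cite{AW,Ro} or the one-phase model of \cite{HS}, and we prove the area bound and the rate only on the torus.

\subsection{Methodology and outline of the paper}
The energy $\E_\sigma$ is of order one, while its surface part should be of order $\sigma$. We therefore subtract from it a convex function $\Psi_\sigma$ of the enthalpy. The derivative $p$ of $\Psi_\sigma$ is obtained from $e$ by a total variation regularization of the kind introduced by \textsc{Rudin, Osher} and \textsc{Fatemi}~\cite{ROF}, with parameter exactly $\sigma$. Formally, $\E_\sigma-\Psi_\sigma=\G_\sigma$ and
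\[
\frac d{dt}\G_\sigma=-\|\nabla u\|^2+(\nabla p,\nabla u).
\]
The main point is that $\|\nabla p\|\le\|\nabla u\|$, even though $e$ jumps across $\Gamma$. The reason is geometric. For $k>0$ the set $\{p>k\}$ lies in the liquid, and its boundary has mean curvature $(u-k)/\sigma$. It cannot touch $\Gamma$, whose mean curvature is $u/\sigma$. Hence $p$ is not affected by the jump, and it inherits the regularity of $u$.

That total variation regularization preserves the regularity of its datum is well known \cite{CCN,Po}. The device of comparing a minimizer with convex combinations of itself and its displacements is used by \textsc{Valkonen}~\cite{Va} and by \textsc{Chambolle} and \textsc{\L asica}~\cite{ChL}. We combine it with a measure-theoretic form of the touching argument, so that no regularity theory for the interface is required.

Section~\ref{se:energy} contains the slope estimate and the proof of Theorem~\ref{th:area}. Theorems~\ref{th:limit} and~\ref{th:rate} are proved in Section~\ref{se:limit}, and Theorem~\ref{th:smooth} in Section~\ref{se:smooth}. Two standard lemmas are collected in the appendix.

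\section{Uniform energy estimates}\label{se:energy}

\subsection{The energy inequality for Luckhaus solutions}

\begin{definition}
A pair $(v,F)$ with $v\in H^1$ and $P(F)<\infty$ is \emph{$\sigma$-stable} if there is a nondecreasing function $\omega\colon[0,\infty)\to[0,1]$ with $\omega(0+)=0$ such that, for all measurable $F'\subset\Omega$,
\begin{equation}\label{stable}
\sigma P(F)-\int_Fv\le\sigma P(F')-\int_{F'}v+\omega(|F\triangle F'|)\,|F\triangle F'| .
\end{equation}
\end{definition}

If $(v,F)$ is $\sigma$-stable, so is $(-v,F^c)$, where $F^c=\Omega\setminus F$. None of our estimates depends on $\omega$.

\begin{lemma}\label{lm:EDI}
Let $(u,\chi)$ be a Luckhaus solution and let $\E^0=\E_\sigma(u_0,\chi_0)$. Then $0\le\chi\le1$, $u\in L^2_\loc([0,\infty);H^1)$, and $e=u+\chi\in C([0,\infty);H^{-1})$ solves \eqref{balance}. Moreover, there is a measurable function $\gamma\ge0$ with the following properties for a.e. $t>0$.
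\begin{enumerate}
\item[(i)] $\displaystyle \E_\sigma(u(t),\chi(t))+\frac12\int_0^t\big(\|\nabla u\|^2+\gamma^2\big)\,ds\le\E^0$.
\item[(ii)] There are $\sigma$-stable pairs $(v_i,F_i)$ with $\E_\sigma(v_i,\chi_{F_i})\le\E^0$ such that $v_i+\chi_{F_i}\to e(t)$ in $H^{-1}$ and $\|\nabla v_i\|\to\gamma(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1. Minimizers are stable.}
Consider \eqref{scheme} with $h$ replaced by $s\in(0,h]$, keeping $e_{n-1}$ fixed. Let $m_n(s)$ be the minimum value, and let $K_s=(1-s\Delta)^{-1}$. For fixed $F$ the optimal temperature is $v=K_s(e_{n-1}-\chi_F)$, that is, $v+\chi_F-e_{n-1}=s\Delta v$. The corresponding value is
\begin{equation}\label{reduced}
\sigma P(F)+\tfrac12\big(K_s(e_{n-1}-\chi_F),e_{n-1}-\chi_F\big).
\end{equation}
This has a minimizer $F$ by compactness in $BV$. Comparing $F$ with $F'$ gives \eqref{stable} with last term $\frac12(K_sz,z)$, where $z=\chi_{F'}-\chi_F$ and $\|z\|^2=|F\triangle F'|$. We have $(K_sz,z)\le\|z\|^2$. Also, $z/\|z\|$ tends weakly to zero as $|F\triangle F'|\to0$, and $K_s$ is compact, so $(K_sz,z)/\|z\|^2\to0$. Thus every minimizer $(v,F)$ is $\sigma$-stable.

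{\it Step 2. De Giorgi's interpolation} (cf.\ \cite[Chapter 3]{AGS}).
The function $m_n$ is nonincreasing and is bounded by $\E_\sigma(u_{n-1},\chi_{E_{n-1}})$. If $(v,F)$ is a minimizer for the step $s$, then
\[
m_n(s')\le m_n(s)+\tfrac12\Big(\frac1{s'}-\frac1s\Big)s^2\|\nabla v\|^2\qquad\text{for all }s'.
\]
Hence $m_n'(s)=-\frac12\|\nabla v\|^2$ wherever $m_n$ is differentiable, and
\[
\E_\sigma(u_n,\chi_{E_n})+\frac h2\|\nabla u_n\|^2=m_n(h)\le\E_\sigma(u_{n-1},\chi_{E_{n-1}})+\int_0^hm_n'(s)\,ds .
\]
Define $\gamma^h((n-1)h+s)=(-2m_n'(s))^{1/2}$. Summing over $n$ gives (i) for $(u^h,\chi^h,\gamma^h)$.

{\it Step 3. The limit $h_j\to0$.}
The piecewise affine interpolant $\tilde e^h$ of the $e_n$ is bounded in $L^\infty(0,\infty;L^2)$ and solves $\tilde e^h_t=\Delta u^h$. For $(n-1)h<t\le nh$, its $\|\cdot\|_{-1}$-distance from $e_n$ and from $e_{n-1}$ is at most $(2h\E^0)^{1/2}$. By the Arzel\`a--Ascoli theorem, $\tilde e^{h_j}\to e$ in $C([0,T];H^{-1})$ for every $T$, and \eqref{balance} holds.

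Let $\gamma=\liminf_j\gamma^{h_j}$. To obtain (i), multiply the discrete inequality by a nonnegative test function of $t$, integrate, and use weak lower semicontinuity and Fatou's lemma. For a.e. $t$ and every $j$, we have $\gamma^{h_j}(t)=\|\nabla v\|$ for a minimizer $(v,F)$ as in Step~2. It has energy at most $\E^0$, and $\|v+\chi_F-e_{n-1}\|_{-1}^2\le2h_j\E^0$. Passing to a subsequence that realizes the lower limit gives (ii).
\end{proof}

Lemma~\ref{lm:EDI} is all that we use about Luckhaus solutions.

\subsection{The auxiliary temperature}
In this subsection either $\Omega=\T^d$ or $\sigma=0$. For $f\in H^{-1}$ define
\begin{equation}\label{Psi}
\Psi_\sigma(f)=\sup_{q\in H^1}\big\{\langle f,q\rangle-\Theta_\sigma(q)\big\},\qquad
\Theta_\sigma(q)=\int_\Omega\big(\tfrac12q^2+q_+\big)\,dx+\sigma\TV(q).
\end{equation}
If $f\in L^2$, then by mollification the supremum is unchanged when $q$ ranges over $L^2$. There it is attained at a unique point $p_\sigma(f)$. The map $p_\sigma$ is a proximal map, so it is $1$-Lipschitz on $L^2$, and $p_\sigma(0)=0$. For $\sigma=0$ we have $p_0(f)=\beta(f)$ and $\Psi_0(f)=\frac12\|\beta(f)\|^2$.

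Let $e=u+\chi$. Expanding the square in \eqref{G} gives $\G_\sigma(u,\chi;q)=\E_\sigma(u,\chi)-(e,q)+\Theta_\sigma(q)$. Consequently
\begin{equation}\label{identity}
\E_\sigma(u,\chi)-\Psi_\sigma(e)=\G_\sigma\big(u,\chi;p_\sigma(e)\big)=\min_{q\in L^2}\G_\sigma(u,\chi;q).
\end{equation}

\subsection{The slope estimate}
Let $\sigma>0$, and let $\Omega$ be general again. For $g\in L^2$ put
\[
J_g(f)=\sigma\TV(f)+\tfrac12\|f\|^2-(g,f).
\]
On any closed convex cone in $L^2$, the functional $J_g$ has a unique minimizer, which is a $1$-Lipschitz function of $g\in L^2$. We write $q^y=q(\cdot+y)$.

\begin{lemma}\label{lm:translate}
Let $g\in H^1$. Let $q\in BV\cap L^2$, with compact support in $\Omega$ if $\Omega\ne\T^d$. Suppose that $J_g(q)\le J_g((1-\tau)q+\tau q^y)$ for all $\tau\in[0,1]$ and all small $y$. Then $q\in H^1$ and $\|\nabla q\|^2\le(\nabla q,\nabla g)$.
\end{lemma}

\begin{proof}
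By convexity and translation invariance, $\TV((1-\tau)q+\tau q^y)\le\TV(q)$. Dividing the hypothesis by $\tau$ and letting $\tau\to0$, we find $(q-g,q^y-q)\ge0$. Adding the same inequality for $-y$ and changing variables gives
\[
\|q^y-q\|^2\le\int(q^y-q)(g^y-g)\,dx .
\]
Hence $\|q^y-q\|\le|y|\,\|\nabla g\|$, so $q\in H^1$. Dividing the displayed inequality by $|y|^2$ and letting $y\to0$ along each coordinate axis proves the claim.
\end{proof}

The next lemma is the core of the paper. On the torus, the notation $B_{2R}\Subset\Omega$ means that $4R<1$.

\begin{lemma}\label{lm:key}
Let $(v,F)$ be $\sigma$-stable, let $k>0$, and let $g\in H^1$ satisfy $g\le v-k$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Omega=\T^d$ and $\mathcal C=\{f\in L^2:f\ge0\}$.
\item[(b)] $g\le0$ outside a ball $B_R$ with $B_{2R}\Subset\Omega$, and $\mathcal C=\{f\in L^2: f\ge0,\ f=0\text{ outside }B_{2R}\}$.
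\end{enumerate}
Let $q$ minimize $J_{g+\chi_F-1}$ on $\mathcal C$. Then $q=0$ a.e. in $F^c$, $q\in H^1$, and $\|\nabla q\|^2\le(\nabla q,\nabla g)$.
\end{lemma}

\begin{proof}
{\it Step 1. Cutting along the interface.}
Let $f\in\mathcal C\cap BV$ and $A_s=\{f>s\}$, and put $\omega_f=\omega(|A_0\setminus F|)$. For a.e. $s>0$, inequality \eqref{stable} with $F'=F\cup A_s$ gives
\[
\sigma P(A_s\cap F)\le\sigma P(A_s)+\sigma P(F)-\sigma P(F\cup A_s)\le\sigma P(A_s)+\int_{A_s\setminus F}(\omega_f-v)\,dx .
\]
Integrating in $s$, we obtain $\sigma\TV(f\chi_F)\le\sigma\TV(f)+\int_{F^c}(\omega_f-v)f$. Since $g-v\le-k$, it follows that
\begin{equation}\label{cut}
J_g(f\chi_F)\le J_g(f)+(\omega_f-k)\int_{F^c}f\,dx .
\end{equation}

{\it Step 2. The support of $q$.}
Write $J=J_{g+\chi_F-1}$, so that $J(f)=J_g(f)+\int_{F^c}f$. Since $\omega\le1$, inequality \eqref{cut} gives $J(q\chi_F)\le J(q)-k\int_{F^c}q$. By minimality, $q=0$ a.e. in $F^c$.

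In case (b) we also have $\TV(q\chi_{B_R})\le\TV(q)$, and $g+\chi_F-1\le0$ outside $B_R$. Hence $J(q\chi_{B_R})\le J(q)$, and $q$ vanishes outside $B_R$ by uniqueness. In both cases, small translates of $q$ belong to $\mathcal C$.

{\it Step 3. Removing the jump.}
Let $f=(1-\tau)q+\tau q^y$. Up to a null set, $\{f>0\}\setminus F$ is contained in $\{q^y>0\}\setminus\{q>0\}$, whose measure tends to zero as $y\to0$. So $\omega_f\le k$ for all small $y$ and all $\tau\in[0,1]$. By minimality and \eqref{cut},
\[
J_g(q)=J(q)\le J(f\chi_F)=J_g(f\chi_F)\le J_g(f).
\]
The discontinuous term $\chi_F$ no longer appears, and Lemma~\ref{lm:translate} applies.
\end{proof}

\begin{prop}[Slope estimate]\label{pr:slope}
Let $\Omega=\T^d$ and let $(v,F)$ be $\sigma$-stable. Then $p=p_\sigma(v+\chi_F)$ belongs to $H^1$, and $\|\nabla p\|\le\|\nabla v\|$.
\end{prop}

\begin{proof}
By the coarea formula, for every $q\in L^2$,
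\[
\Theta_\sigma(q)-(v+\chi_F,q)=J_{v+\chi_F-1}(q_+)+J_{-v+\chi_{F^c}-1}(q_-).
\]
Let $a$ and $b$ minimize the two functionals on the right among nonnegative functions. Apply Lemma~\ref{lm:key}(a) with $g=v-k$. As $k\to0$, the resulting minimizers converge to $a$ in $L^2$ and are bounded in $H^1$. Hence $a=0$ in $F^c$ and $\|\nabla a\|^2\le(\nabla a,\nabla v)$. The same argument for $(-v,F^c)$ gives $b=0$ in $F$ and $\|\nabla b\|^2\le-(\nabla b,\nabla v)$. Since $ab=0$, we have $p=a-b$ and $\nabla a\cdot\nabla b=0$ a.e. Therefore $\|\nabla p\|^2\le(\nabla p,\nabla v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:area}}
Set $p(t)=p_\sigma(e(t))$. Fix a time $t$ at which Lemma~\ref{lm:EDI}(ii) holds and $\gamma(t)<\infty$. The functions $f_i=v_i+\chi_{F_i}$ converge weakly in $L^2$ to $e(t)$. By Proposition~\ref{pr:slope}, the functions $p_i=p_\sigma(f_i)$ are bounded in $H^1$, so a subsequence converges strongly in $L^2$. Passing to the limit in
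\[
(f_i,p_i)-\Theta_\sigma(p_i)\ge(f_i,q)-\Theta_\sigma(q)
\]
identifies the limit as $p(t)$. Thus $\|\nabla p(t)\|\le\gamma(t)$ for a.e. $t$, and $p\in L^2_\loc([0,\infty);H^1)$.

Lemma~\ref{lm:EDI}(i) and the chain rule of Lemma~\ref{lm:chain} now give
\begin{align*}
\E_\sigma(u(t),\chi(t))+\frac12\int_0^t\big(\|\nabla u\|^2+\|\nabla p\|^2\big)\,ds&\le\E_\sigma(u_0,\chi_0),\\
\Psi_\sigma(e(t))+\int_0^t(\nabla p,\nabla u)\,ds&=\Psi_\sigma(e_0).
\end{align*}
Subtracting and using \eqref{identity}, we obtain \eqref{lyap}. Under \eqref{sign} we have $\G_\sigma(u_0,\chi_0;u_0)=\sigma M$, and \eqref{area} follows. \qed

\section{The vanishing surface tension limit}\label{se:limit}

\subsection{A local slope estimate}
In a general container we cannot translate near the boundary. We use part (b) of Lemma~\ref{lm:key} instead.

\begin{prop}\label{pr:local}
Let $\sigma_i\to0$ and let $(v_i,F_i)$ be $\sigma_i$-stable. Suppose that $v_i\rightharpoonup v$ in $H^1$ and $\chi_{F_i}\rightharpoonup\theta$ in $L^2$. Then $\beta(v+\theta)\in H^1$ and $|\nabla\beta(v+\theta)|\le|\nabla v|$ a.e.
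\end{prop}

\begin{proof}
Fix $B_{2R}\Subset\Omega$ and $0<k<L$. Choose a smooth function $\psi\ge k$ with $\psi=k$ in $B_{R/2}$ and $\psi=L$ outside $B_R$. The function $g_i=\min(v_i,L)-\psi$ satisfies the hypotheses of Lemma~\ref{lm:key}(b). The corresponding minimizers $q_i$ are bounded in $H^1$ and satisfy $q_i(1-\chi_{F_i})=0$. Along a subsequence, $q_i\to q$ strongly in $L^2$, with $q\in H^1$ and $q(1-\theta)=0$.

Let $g=\min(v,L)-\psi$. We compare $q_i$ with a fixed nonnegative $f\in C_c^\infty(B_{2R})$ and let $i\to\infty$. Since $\sigma_i\TV(f)\to0$, we get
\[
\tfrac12\|q\|^2-(g+\theta-1,q)\le\tfrac12\|f\|^2-(g+\theta-1,f).
\]
By density, $q=(g+\theta-1)_+$ in $B_{2R}$. In particular, on $B_{R/2}$ the function $(\min(v,L)+\theta-1-k)_+$ is of class $H^1$, and $\theta=1$ a.e. where it is positive.

Let $a=(v+\theta-1)_+$. Since the ball, $k$ and $L$ are arbitrary, we conclude that $\theta=1$, and hence $a=v$, a.e. on $\{a>0\}$. It follows that $(\min(a,L)-k)_+$ coincides with $q$ on $B_{R/2}$, so it belongs to $H^1_\loc(\Omega)$. It equals $v-k$ on $\{k<a<L\}$ and takes one of two constant values elsewhere. Its gradient is therefore $\chi_{\{k<a<L\}}\nabla v$. Letting $k\to0$ and $L\to\infty$ gives $a\in H^1$ and $\nabla a=\chi_{\{a>0\}}\nabla v$.

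The same argument for $(-v_i,F_i^c)$ shows that $b=(v+\theta)_-$ is in $H^1$, with $\nabla b=-\chi_{\{b>0\}}\nabla v$. Finally, $\beta(v+\theta)=a-b$ and $ab=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}
{\it Step 1. Compactness.}
Take any sequence $\sigma_j\to0$, and let $u^j,\chi^j,e^j,\gamma^j$ be as in Lemma~\ref{lm:EDI}. The initial energies converge to $\frac12\|u_0\|^2$, which equals $\Psi_0(e_0)$ by \eqref{sign}. By Lemma~\ref{lm:EDI}(i) and the Arzel\`a--Ascoli theorem, there is a subsequence such that, for every $T$,
\[
u^j\rightharpoonup u\ \text{ in }L^2(0,T;H^1),\qquad \chi^j\rightharpoonup\chi\ \text{ in }L^2(0,T;L^2),\qquad e^j\to e\ \text{ in }C([0,T];H^{-1}).
\]
The limit $e=u+\chi$ lies in $L^\infty(0,\infty;L^2)$ and solves \eqref{balance}, and $0\le\chi\le1$. By Fatou's lemma, $\gamma=\liminf_j\gamma^j$ belongs to $L^2(0,\infty)$.

{\it Step 2. The slope of the limit.}
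For a.e. $t$, Lemma~\ref{lm:EDI}(ii) and a diagonal argument give $\sigma_{j_i}$-stable pairs $(v_i,F_i)$, with $j_i\to\infty$, such that $v_i$ is bounded in $L^2$, $\|\nabla v_i\|\to\gamma(t)$, and $v_i+\chi_{F_i}\to e(t)$ in $H^{-1}$. Proposition~\ref{pr:local}, applied along a subsequence, shows that $p=\beta(e)$ satisfies $\|\nabla p(t)\|\le\gamma(t)$. By Lemma~\ref{lm:chain},
\begin{equation}\label{chain0}
\Psi_0(e_0)=\Psi_0(e(t))+\int_0^t(\nabla p,\nabla u)\,ds .
\end{equation}

{\it Step 3. Identification of the limit.}
Fix $T$ and set
\[
I_j=\int_0^T\Big[\E_{\sigma_j}(u^j,\chi^j)+\frac{T-t}2\|\nabla u^j\|^2\Big]dt,\qquad
I=\int_0^T\Big[\frac12\|u\|^2+\frac{T-t}2\|\nabla u\|^2\Big]dt .
\]
Then $I\le\liminf I_j$. Integrating Lemma~\ref{lm:EDI}(i) over $(0,T)$ and using Fatou's lemma and Step~2, we find
\[
\limsup_jI_j+\int_0^T\frac{T-t}2\|\nabla p\|^2\,dt\le T\,\Psi_0(e_0).
\]
We rewrite the right side by integrating \eqref{chain0} over $(0,T)$, and apply \eqref{identity} with $\sigma=0$. The result is
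\[
\big(\limsup_jI_j-I\big)+\int_0^T\Big[\G_0(u,\chi;p)+\frac{T-t}2\|\nabla(u-p)\|^2\Big]dt\le0 .
\]
All terms are nonnegative, so they vanish. Thus $u=p=\beta(e)$, and $e=\bar e$ by uniqueness. Moreover $I_j\to I$. Since $T$ is arbitrary, this gives the strong convergence of $u^j$ and the convergence of the surface energy to zero.

By Lemma~\ref{lm:mush}, $\bar\chi$ takes only the values $0$ and $1$. Hence $|\chi^j-\bar\chi|=(\chi^j-\bar\chi)(1-2\bar\chi)$, and the weak convergence of $\chi^j$ is strong. The limit does not depend on the subsequence, so the whole family converges. \qed

\subsection{The rate of convergence}

\begin{lemma}\label{lm:stab}
Let $u,p\in L^2(0,T;H^1)$ and $0\le\chi\le1$. Suppose that $e=u+\chi$ solves \eqref{balance} and that \eqref{lyap} holds on $(0,T)$. Let $\bar e$ be the enthalpy solution with data $e_0$. Then for $t\le T$,
\[
\|e(t)-\bar e(t)\|_{-1}^2+\int_0^t\|u-\bar u\|^2\,ds\le12\delta t .
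\]
\end{lemma}

\begin{proof}
Let $w=u-p$ and $X=\|e-\bar e\|_{-1}$. From $p\bar\chi\le p_+$ and $\bar u\chi\le\bar u_+=\bar u\bar\chi$ we get
\begin{equation}\label{mono}
(p-\bar u)(\chi-\bar\chi)\ge-(p_+-p\chi).
\end{equation}
Also $(p-\bar u,u-\bar u)\ge\frac12\|u-\bar u\|^2-\frac12\|w\|^2$. Therefore, by \eqref{lyap},
\begin{align*}
\frac12\frac d{dt}X^2=-(u-\bar u,e-\bar e)&=-(w,e-\bar e)-(p-\bar u,u-\bar u)-(p-\bar u,\chi-\bar\chi)\\
&\le\|\nabla w\|X-\tfrac12\|u-\bar u\|^2+\delta .
\end{align*}
Inequality \eqref{lyap} also gives $\int_0^t\|\nabla w\|\,ds\le(2\delta t)^{1/2}$. With $X_*=\max_{[0,t]}X$, we obtain for $t'\le t$
\[
X(t')^2+\int_0^{t'}\|u-\bar u\|^2\,ds\le2X_*(2\delta t)^{1/2}+2\delta t\le\tfrac12X_*^2+6\delta t .
\]
Hence $X_*^2\le12\delta t$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}
{\it Step 1. Upper bounds.}
Estimate \eqref{rate1} follows from Theorem~\ref{th:area} and Lemma~\ref{lm:stab}. For \eqref{rate2}, fix $t$ such that \eqref{lyap} holds, and put
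\[
f=p+\chi-\bar e=(e-\bar e)-(u-p).
\]
We have $\TV(p+\chi)\le M$ by \eqref{lyap}. The $L^1$ contraction gives $\|\bar e^y-\bar e\|_{L^1}\le\|e_0^y-e_0\|_{L^1}\le CM|y|$. So the mollification $f_\ell$ of $f$ at scale $\ell$ satisfies
\[
\|f-f_\ell\|_{L^1}\le CM\ell,\qquad
\|f_\ell\|^2\le C\ell^{-2}\|e-\bar e\|_{-1}^2+2\|u-p\|^2\le CM\sigma(t\ell^{-2}+1).
\]
By \eqref{mono} and \eqref{lyap},
\[
\|\chi-\bar\chi\|^2\le(f,\chi-\bar\chi)+\sigma M\le\|f-f_\ell\|_{L^1}+\|f_\ell\|\,\|\chi-\bar\chi\|+\sigma M .
\]
The choice $\ell=(\sigma t)^{1/3}$ gives \eqref{rate2}.

{\it Step 2. Data for the lower bound.}
Let $\phi$ be Euclidean and $Q=(0,1)^d$. Choose an ellipsoid $W\Subset Q$ so flat in the $x_1$ direction that $c_0=\int_{\partial W}(\nu_1^2-\nu_2^2)>0$. Choose $\xi\in C_c^\infty(Q;\R^d)$ with $|\xi|\le1$ and $\xi=\nu$ on $\partial W$. Let $Z=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi\in C_c^\infty(Q)$ equals $x_1x_2$ near $\overline W$. Then $\dv Z=0$ and $\int_{\partial W}\nu\cdot DZ\,\nu=c_0$.

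Let $\ell=1/N$ with $N\in\mathbb N$, and let $\sigma=\ell^3$. Divide the layer $\{0<x_d<\ell\}$ into $N^{d-1}$ translates of $\ell Q$. Let $E_0$ consist of the copy of $\ell W$ in each of these cubes, and let $u_0=0$. Then $M=P(E_0)=P(W)$ and $\bar e\equiv\chi_0$. For $Y\in C_c^\infty(Q;\R^d)$, let $Y_\ell$ be given by $Y(x/\ell)$ in each cube and by zero elsewhere. By scaling,
\[
\|Y_\ell\|^2\le C\ell,\qquad\|\dv Y_\ell\|^2\le C\ell^{-1},\qquad\|\nabla\dv Y_\ell\|^2\le C\sigma^{-1}.
\]
Let $\epsilon>0$ be small and put $\eta=\epsilon+\ell$. If $\E_\sigma(v,\theta)\le\sigma M$ and $\|v+\theta-\chi_0\|_{-1}\le\epsilon\sqrt\sigma$, then $\|v\|\le C\ell^{3/2}$, and therefore
\begin{equation}\label{close}
\int_\Omega\theta\dv Y_\ell\,dx=\int_{\partial W}Y\cdot\nu+O(\eta).
\end{equation}

{\it Step 3. The lower bound.}
Suppose that $\sup_{t\le1}\|e(t)-\chi_0\|_{-1}<\epsilon\sqrt\sigma$. For a.e. $t<1$, let $(v,F)$ be one of the pairs in Lemma~\ref{lm:EDI}(ii), with large index, so that \eqref{close} applies to $\theta=\chi_F$. Taking $Y=\xi$ and using $P(F)\le M$ gives
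\[
\int_{\partial^*F}|\nu-\xi_\ell|^2\le2\int_{\partial^*F}(1-\xi_\ell\cdot\nu)\le C\eta .
\]
Let $\zeta=\ell Z_\ell$. Taking $Y=DZ\,\xi$ in \eqref{close}, we deduce that $\int_{\partial^*F}\nu\cdot D\zeta\,\nu=c_0+O(\sqrt\eta)$.

Now use in \eqref{stable} the image $F'$ of $F$ under the flow of $\zeta$ for a small time $\tau$ of either sign. Since $|F\triangle F'|=O(\tau)$, the last term in \eqref{stable} is $o(\tau)$. As $\dv\zeta=0$, the first variation reads
\[
-\sigma\int_{\partial^*F}\nu\cdot D\zeta\,\nu=\int_F\nabla v\cdot\zeta\,dx .
\]
Since $\|\zeta\|^2\le C\sigma$, it follows for small $\eta$ that $\|\nabla v\|^2\ge c_1\sigma$, with $c_1>0$ independent of $\epsilon$ and $N$. Thus $\gamma^2\ge c_1\sigma$ a.e. on $(0,1)$, and Lemma~\ref{lm:EDI}(i) gives $\TV(\chi(t))\le M-c_1t/2$. On the other hand, \eqref{close} with $\theta=\chi(t)$ and $Y=\xi$ gives $\TV(\chi(t))\ge M-C\eta$. This is a contradiction if $\epsilon$ is a sufficiently small constant and $N$ is large. \qed

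\section{Smooth solutions}\label{se:smooth}

A smooth solution need not be $\sigma$-stable. We therefore impose the sign of the auxiliary temperature as a constraint, and show that the constraint is inactive.

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Fix $k>0$. Let $a_k(t)$ minimize $J_{u(t)-k}$ among nonnegative functions vanishing outside $E(t)$, and let $\mu_+(t)$ be the minimum value. Define $b_k(t)$ and $\mu_-(t)$ in the same way for $(-u(t),E(t)^c)$. With $p_k=a_k-b_k$, we have
\begin{equation}\label{sum}
\E_\sigma(u,\chi)+\mu_++\mu_-=\G_\sigma(u,\chi;p_k)+k\|p_k\|_{L^1}.
\end{equation}

{\it Step 1. Separation from the interface.}
Let $\rho(t,\cdot)$ be the signed distance to $\Gamma(t)$, negative in $E(t)$. By \eqref{GT} there is $r>0$, independent of $t\in[0,T]$, such that $\rho$ is smooth and $|\sigma\Delta\rho-u|\le k/2$ on $\{|\rho|\le2r\}$.

Let $U=\{\rho<-r\}$, and let $f\in BV\cap L^2$ be nonnegative and vanish on $\{\rho>r\}$. Denote by $f^+$ its trace on $\partial U$ from outside $U$. The Gauss--Green formula for $f\nabla\rho$ gives
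\[
\int_{U^c}f\Delta\rho\,dx+\int_{\partial U}f^+\le|Df|(\{\rho>-r\}).
\]
Since $\TV(f\chi_U)\le|Df|(\overline U)+\int_{\partial U}f^+$, we get $\TV(f\chi_U)\le\TV(f)-\int_{U^c}f\Delta\rho$. Hence
\[
J_{u-k}(f\chi_U)\le J_{u-k}(f)-\frac k2\int_{U^c}f\,dx .
\]
It follows that $a_k$ vanishes outside $U$, and that it minimizes $J_{u-k}$ among all nonnegative functions vanishing on $\{\rho>r\}$. Lemma~\ref{lm:translate} then gives $\|\nabla a_k\|^2\le(\nabla a_k,\nabla u)$. It also follows that, locally in time, $a_k$ is the minimizer over a fixed cone, so it is continuous in $t$ with values in $L^2$. Treating $b_k$ in the same way, we obtain
\begin{equation}\label{slopek}
\|\nabla p_k\|^2\le(\nabla p_k,\nabla u).
\end{equation}

{\it Step 2. Differentiation in time.}
If $|t-s|$ is small, then $a_k(s)$ is admissible at time $t$ by Step~1. So
\[
\mu_+(t)-\mu_+(s)\le-\big(a_k(s),u(t)-u(s)\big).
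\]
Thus $\mu_+$ is Lipschitz. Since $u_t=\Delta u$ near the support of $a_k$, we get $\mu_+'=-(a_k,u_t)=(\nabla a_k,\nabla u)$ a.e. Likewise $\mu_-'=-(\nabla b_k,\nabla u)$. By \eqref{stefan},
\[
\frac d{dt}\E_\sigma(u,\chi)=-\|\nabla u\|^2+\int_{\Gamma(t)}(\sigma\kappa-u)V=-\|\nabla u\|^2 .
\]
By \eqref{slopek}, the time derivative of \eqref{sum} therefore satisfies
\[
\frac d{dt}\big(\E_\sigma+\mu_++\mu_-\big)=-\|\nabla u\|^2+(\nabla p_k,\nabla u)\le-\|\nabla(u-p_k)\|^2 .
\]
If $(q,E_0)$ satisfies \eqref{sign}, then $q_+$ and $q_-$ are admissible at time zero, and so
\[
\G_\sigma\big(u(t),\chi(t);p_k(t)\big)+\int_0^t\|\nabla(u-p_k)\|^2\,ds\le\G_\sigma(u_0,\chi_0;q)+k\|q\|_{L^1}.
\]
The function $p_k(t)\in L^2$ is Lipschitz in $k$, uniformly in $t$, so it has a limit $p(t)$ as $k\to0$. Lower semicontinuity gives \eqref{lyap}, and Lemma~\ref{lm:stab} gives the last assertion.
\end{proof}

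\appendix
\section{Auxiliary lemmas}

\begin{lemma}[Chain rule]\label{lm:chain}
Let $\Omega=\T^d$ or $\sigma=0$. Suppose that $e\in L^\infty(0,T;L^2)$ solves \eqref{balance}, and that both $u$ and $p=p_\sigma(e)$ belong to $L^2(0,T;H^1)$. Then for all $t\le T$,
\[
\Psi_\sigma(e(t))+\int_0^t(\nabla p,\nabla u)\,ds=\Psi_\sigma(e_0).
\]
\end{lemma}

\begin{proof}
We use \cite[Lemma 3.3]{Br}: if $\Psi$ is proper, convex and lower semicontinuous on a Hilbert space $H$, if $e\in H^1(0,T;H)$, and if $g\in L^2(0,T;H)$ satisfies $g(t)\in\partial\Psi(e(t))$ a.e., then $\Psi(e)$ is absolutely continuous on $[0,T]$ with derivative $(g,e_t)_H$.

Take $H=H^{-1}$ and $\Psi=\Psi_\sigma$. For a.e. $t$, the function $p(t)$ attains the supremum in \eqref{Psi}. Its image $g(t)$ under the Riesz isomorphism $H^1\to H^{-1}$ is therefore a subgradient at $e(t)$, and $(g,e_t)_H=\langle\Delta u,p\rangle=-(\nabla p,\nabla u)$.
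\end{proof}

The classical problem is known not to create mushy regions; see \cite{GZ}. We include a short proof for our setting.

\begin{lemma}\label{lm:mush}
If $|\{0<e_0<1\}|=0$, then $|\{0<\bar e(t)<1\}|=0$ for every $t>0$.
\end{lemma}

\begin{proof}
Consider the implicit Euler scheme $\bar e_n-h\Delta\beta(\bar e_n)=\bar e_{n-1}$ in $L^2$. Elliptic regularity gives $\beta(\bar e_n)\in H^2_\loc(\Omega)$, so $\Delta\beta(\bar e_n)=0$ a.e. on $\{\beta(\bar e_n)=0\}$. Hence $\bar e_n=\bar e_{n-1}$ a.e. on $\{0<\bar e_n<1\}$, and this set is null by induction. The property of avoiding $(0,1)$ a.e. passes to $L^1$ limits.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Lu} \textsc{Luckhaus, S.}: Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. {\em Europ. J. Appl. Math.} {\bf 1}, 101--111 (1990)
\end{thebibliography}

\end{document}
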